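\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb Q}

\title{Cubes, Spikes and Weak Base Orderability of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask whether two distant bases of a matroid always admit $k$ disjoint exchanges that can be applied to the first basis in all $2^k$ combinations. H\"orsch, Imolay, Mizutani, Oki and Schwarcz called this property weak base orderability. They proved it for matroids representable over a finite field, with a bound on the required distance that depends on the field. We prove it for all linear matroids, with a bound that depends on $k$ alone. For arbitrary matroids we show that it holds if and only if $k\le 3$. Both positive results follow from a Ramsey-type structure theorem for pairs of bases. As a consequence, a basis on which a given quadratic polynomial does not vanish can be found in polynomial time in any matroid. For cubic polynomials this takes exponentially many oracle queries, unless the matroid is restricted: in linear matroids every fixed degree is tractable.
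\end{abstract}

\section{Introduction}

Exchange arguments are at their simplest when the exchanges do not interfere with each other. In a strongly base orderable matroid, the difference of any two bases splits into pairs, and every subset of these pairs can be exchanged~\cite[Section~42.6c]{schrijver}. This property already fails for the graphic matroid of $K_4$. Many applications, however, need only a bounded number of independent exchanges, and need them only when the two bases are far apart.

H\"orsch, Imolay, Mizutani, Oki and Schwarcz~\cite{horsch} formalized this relaxation. Let $A$ and $B$ be bases of a matroid. A \emph{$k$-cube at $B$ towards $A$} consists of pairwise disjoint non-empty sets $X_1,\dots,X_k\subseteq B\setminus A$ and $Y_1,\dots,Y_k\subseteq A\setminus B$ such that
\[
  B_Z=\Big(B\setminus\bigcup_{i\in Z}X_i\Big)\cup\bigcup_{i\in Z}Y_i
\]
is a basis for every $Z\subseteq[k]=\{1,\dots,k\}$. The pairs $(X_i,Y_i)$ are the \emph{blocks} of the cube. The cube is \emph{elementary} if $|X_i|=1$ for all $i$. A matroid is \emph{weakly $(\alpha,k)$-base orderable} if there is a $k$-cube at $B$ towards $A$ whenever $|A\setminus B|\ge\alpha$.

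The notion arose in the study of bases with constraints on their labels in an abelian group, a topic initiated by Liu and Xu~\cite{liuxu}. A cube allows one to move a feasible basis closer to any given basis, which leads to proximity bounds and to algorithms. H\"orsch et al.~\cite[Theorem~5.17]{horsch} proved that every $\mathrm{GF}(q)$-representable matroid is weakly $(f(q,k),k)$-base orderable for some function $f$. Their proof uses a theorem of Ding, Oporowski, Oxley and Vertigan~\cite{doov} on unavoidable submatrices, which requires a bounded number of distinct entries. Garamv\"olgyi, Mizutani, Oki, Schwarcz and Yamaguchi~\cite{garamvolgyi} applied this result, together with a counterpart for sparse paving matroids, to several simultaneous labelings. Proximity theorems for labeled bases have also been obtained without cubes, by Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{erw} and recently by Liu, Oki and Xu~\cite{lox}.

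These works leave open how far the exchange property itself extends. To the best of our knowledge, neither of the following questions has been answered.
\begin{quote}
Can the dependence on the field be removed? In particular, do distant bases of a real matrix always admit a $k$-cube?

Is there, for each $k$, an $\alpha$ such that every matroid is weakly $(\alpha,k)$-base orderable?
\end{quote}
We answer the first question in the affirmative. For the second, we determine exactly for which $k$ the answer is yes.

\subsection{Our contribution}

We call a matroid \emph{linear} if it is representable over some field.

\begin{theorem}[Cube Theorem for Linear Matroids]\label{thm:linear}
There is a computable function $f$ such that every linear matroid is weakly $(f(k),k)$-base orderable for every $k\ge1$.
\end{theorem}

Without representability, the threshold lies between three and four blocks.

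\begin{theorem}[Cube Theorem for General Matroids]\label{thm:general}
\leavevmode
\begin{enumerate}[i)]
\item There is a constant $\alpha_3$ such that every matroid is weakly $(\alpha_3,3)$-base orderable.
\item For every $\alpha$ there is a matroid that is not weakly $(\alpha,4)$-base orderable. It arises from a binary matroid by adding a single basis.
\end{enumerate}
\end{theorem}

The positive statements come from a description of the pairs of bases that have no elementary cube. For $X\subseteq B\setminus A$ and $Y\subseteq A\setminus B$ put
\begin{equation}\label{eq:rho}
  \rho(X,Y)=\rank\big((B\setminus X)\cup Y\big)-|B\setminus X| .
\end{equation}
For indexed elements we write $x_I=\{x_i:i\in I\}$. A \emph{spiked system of length $d$ and depth $t$} consists of distinct elements $x_1,\dots,x_d\in B\setminus A$ and distinct elements $y_1,\dots,y_d\in A\setminus B$ such that, for all $I,J\subseteq[d]$,
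\begin{equation}\label{eq:spiked}
  \rho(x_I,y_J)=t+|I\cap J|\qquad\text{whenever } |I\setminus J|\ge t \text{ and } |J\setminus I|\ge t .
\end{equation}
This is the behavior of the ranks of submatrices in a nonsingular diagonal matrix plus a generic matrix of rank $t$. Note that for $t\ge 1$ condition~\eqref{eq:spiked} does not prescribe the values $\rho(x_I,y_I)$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
There is a computable function $\alpha(k,d)$ with the following property. If $A$ and $B$ are bases of a matroid with $|A\setminus B|\ge\alpha(k,d)$, then there is an elementary $k$-cube at $B$ towards $A$, or a spiked system of length $d$ and some depth $t$ with $1\le t<k$.
\end{theorem}

The threshold in Theorem~\ref{thm:general} has an algorithmic counterpart. Let $\Gamma$ be an abelian group and let $E$ be the ground set, with $n=|E|$. A \emph{polynomial of degree at most $\delta$} is a function $p\colon 2^E\to\Gamma$ of the form
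\[
  p(S)=\sum_{T\subseteq S,\ |T|\le\delta}c_T,\qquad c_T\in\Gamma .
\]
We look for a basis $B$ with $p(B)\neq0$. For $\delta=1$ this is the non-zero basis problem studied in~\cite{horsch}. Matroids are given by an independence oracle, and testing whether $p(S)=0$ counts as one step.

\begin{theorem}\label{thm:alg}
Consider the problem of finding a basis $B$ with $p(B)\ne0$, or deciding that there is none, for a polynomial $p$ of degree at most $\delta$.
\begin{enumerate}[i)]
\item For $\delta\le2$ it can be solved deterministically in time $n^{O(1)}$ in every matroid.
\item In linear matroids it can be solved deterministically in time $n^{O(f(\delta+1))}$. Neither a representation nor the field has to be known.
\item For $\delta=3$ and $\Gamma=\mathbb Z_2$, every bounded-error randomized algorithm for general matroids needs $\Omega(2^{n/2})$ queries in the worst case.
\end{enumerate}
\end{theorem}

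Our functions $f$ and $\alpha$ come from Ramsey's theorem and a compactness argument. We do not give explicit bounds, and their order of growth remains open.

\subsection{Techniques}

Over a fixed finite field one can color the entries of a matrix and pass to a large submatrix with constant entries above, on and below the diagonal. This is the route taken in~\cite{doov,horsch}. Over an infinite field all entries may be distinct, and a general matroid has no entries at all. We therefore color by the values of $\rho$. The danger is that a homogeneous substructure may have small rank. We avoid it by first extracting a sequence of rows and columns in which every subsequence has large rank. We then pass to a limit in which $\rho$ depends only on the relative order of the indices, as in the construction of indiscernibles by Ehrenfeucht and Mostowski~\cite{em}.

In the limit, all rows from a short interval are interchangeable, and the same is true for columns. If the rank off the diagonal is unbounded, a concavity argument shows that any $m$ pairs of such classes carry an exchange of size at least $m$. Matroid intersection then gives an exchange that takes exactly one element from each class. Controlling the counts in classes of interchangeable elements through a partition matroid is a device that is also central in~\cite{erw}, where the classes consist of elements of equal weight. If the rank off the diagonal is bounded, we obtain a spiked system.

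It remains to understand the sets $I$ for which $(x_I,y_I)$ is an exchange. In a linear matroid they are the non-zeros of a polynomial of degree at most $t$, and a degree argument produces a cube. In a general matroid they can be far less regular. Our counterexample is a relaxed binary spike, the matroid that underlies Seymour's oracle lower bound for recognizing binary matroids~\cite{seymour}.

\section{Preliminaries}

We refer to~\cite{oxley} for matroid terminology. Fix bases $A$ and $B$. We call the elements of $B\setminus A$ \emph{rows} and those of $A\setminus B$ \emph{columns}. The function $\rho$ from~\eqref{eq:rho} is the rank function of a linking system, or bimatroid~\cite{kung,linking}. If the matroid is represented by a matrix $[\,\mathrm{Id}\mid K\,]$ with the identity on $B$, then $\rho(X,Y)$ is the rank of the submatrix $K[X,Y]$.

We call $(X,Y)$ an \emph{exchange} if $\rho(X,Y)=|X|=|Y|$, that is, if $(B\setminus X)\cup Y$ is a basis. A row $x$ is \emph{spanned by $X$ on $Y$} if $\rho(X+x,Y)=\rho(X,Y)$. The same terminology applies to columns. The following facts are standard.

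\begin{lemma}\label{lem:linking}
\leavevmode
\begin{enumerate}[i)]
\item Both $X\mapsto\rho(X,Y)$ and $Y\mapsto\rho(X,Y)$ are matroid rank functions. Moreover, $\rho(X,A\setminus B)=|X|$. Every pair $(X,Y)$ contains an exchange of each size $s\le\rho(X,Y)$.
\item For $X'\subseteq X$ and $Y'\subseteq Y$,
\begin{equation}\label{eq:super}
  \rho(X,Y)+\rho(X',Y')\ge\rho(X,Y')+\rho(X',Y).
\end{equation}
In particular, a row that is not spanned by $X$ on $Y'$ is not spanned by $X$ on $Y$.
\item (Pivoting) If $(X_0,Y_0)$ is an exchange, then the function~\eqref{eq:rho} of the bases $A$ and $(B\setminus X_0)\cup Y_0$ is
\[
  \rho'(X,Y)=\rho(X_0\cup X,Y_0\cup Y)-|X_0| .
\]
\item One has $\rho(X,Y)\le\sum_{x\in X,y\in Y}\rho(x,y)$. If $\rho(x_i,y_j)$ equals $1$ for $i=j$ and $0$ for $i\ne j$, then $\rho(x_I,y_J)=|I\cap J|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a row or a column raises $\rho$ by $0$ or $1$, and $\rho$ vanishes if one argument is empty. Submodularity of the matroid rank gives
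\[
 \rho(X,Y)+\rho(X',Y')\ge\rho(X\cup X',Y\cap Y')+\rho(X\cap X',Y\cup Y').
\]
This implies the first claim of i) as well as ii). The second claim of i) holds because $(B\setminus X)\cup(A\setminus B)$ contains $A$. For the third, choose $s$ rows that are independent on $Y$, and then $s$ columns that are independent on these rows. Part iii) is immediate from~\eqref{eq:rho}.

The inequality in iv) is subadditivity in each argument, and it gives $\rho(x_I,y_J)\le|I\cap J|$. For $i\in I\cap J$, the row $x_i$ is not spanned by $x_{I-i}$ on $\{y_i\}$, hence not on $y_J$. This gives the reverse inequality.
\end{proof}

We use Edmonds' matroid intersection theorem~\cite{edmonds}: two matroids on a set $G$ with rank functions $r_1,r_2$ have a common independent set of size $m$ if and only if $r_1(T)+r_2(G\setminus T)\ge m$ for all $T\subseteq G$. We also need the following well-known observation.

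\begin{lemma}\label{lem:degree}
Let $q\colon2^T\to\Gamma$ be a polynomial of degree less than $|T|$ with $q(\emptyset)\ne0$. Then $q(S)\neq0$ for some non-empty $S\subseteq T$.
\end{lemma}
\begin{proof}
Each monomial misses some element of $T$. Hence $\sum_{S\subseteq T}(-1)^{|S|}q(S)=0$.
\end{proof}

\section{Algorithms}

In this section we derive parts i) and ii) of Theorem~\ref{thm:alg} from the two cube theorems. Part iii) is proved in Section~\ref{sec:lower}. The passage from cubes to proximity follows the pattern of~\cite{horsch}.

\begin{lemma}\label{lem:proximity}
Let $M$ be weakly $(\alpha,\delta+1)$-base orderable and let $p$ be a polynomial of degree at most $\delta$ that is non-zero on some basis. Then for every basis $A$ there is a basis $B$ with $p(B)\neq0$ and $|A\setminus B|<\alpha$.
\end{lemma}
\begin{proof}
Choose a basis $B$ with $p(B)\ne0$ that minimizes $|A\setminus B|$. If $|A\setminus B|\ge\alpha$, take a $(\delta+1)$-cube at $B$ towards $A$. Let $z_i\in\{0,1\}$ indicate whether $i\in Z$. For each element $e$, the indicator of $e\in B_Z$ is a constant, $z_i$ or $1-z_i$ for some $i$. Thus $Z\mapsto p(B_Z)$ is a polynomial of degree at most $\delta$ on the subsets of $[\delta+1]$. By Lemma~\ref{lem:degree}, $p(B_Z)\ne0$ for some $Z\ne\emptyset$. This basis is closer to $A$ than $B$ is, a contradiction.
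\end{proof}

The algorithm computes any basis $A$ greedily and tests all sets $B$ with $|B|=|A|$ and $|A\setminus B|<\alpha$. This takes time $n^{O(\alpha)}$. For $\delta\le 2$ we can take $\alpha=\alpha_3$ in every matroid. In linear matroids we can take $\alpha=f(\delta+1)$.

\section{From spiked systems to cubes}

We now deduce Theorem~\ref{thm:linear} and the first part of Theorem~\ref{thm:general} from Theorem~\ref{thm:structure}. Within a spiked system we abbreviate $\rho(x_I,y_J)$ by $\rho(I,J)$. By~\eqref{eq:spiked}, $(x_I,y_J)$ is an exchange whenever $|I\setminus J|=|J\setminus I|=t$.

\subsection{Three blocks}

\begin{lemma}\label{lem:three}
A spiked system of depth $t\ge1$ and length $d\ge6t$ contains a $3$-cube at $B$ towards $A$.
\end{lemma}
\begin{proof}
We first find a set $S\subseteq[d]$ with $|S|\ge3t$ and $\rho(S,S)=|S|$. Call $|S|-\rho(S,S)$ the \emph{defect} of $S$. Start with any $S$ of size $3t$. For disjoint $t$-sets $I,J$ outside $S$ we have
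\begin{equation}\label{eq:border}
  \rho(S\cup I,S\cup J)=|S|+t .
\end{equation}
Deleting the $2t$ additional rows and columns shows that the defect of $S$ is at most $t$.

Suppose that $S$ has positive defect and $|S|<4t$, so that more than $2t$ indices lie outside $S$. Fewer than $t$ outside rows are spanned by $x_S$ on $y_S$. Otherwise we could take $t$ of them as $I$ and obtain $\rho(S\cup I,S\cup J)\le\rho(S,S)+t$, contrary to~\eqref{eq:border}. The same holds for columns. Hence some $i\notin S$ satisfies
\[
  \rho(S+i,S)=\rho(S,S+i)=\rho(S,S)+1 .
\]
By~\eqref{eq:super}, $\rho(S+i,S+i)\ge\rho(S,S)+2$, so adding $i$ lowers the defect. After at most $t$ such steps the defect is zero.

Partition $S$ into $L_0,L_1,L_2,L_3$ with $|L_1|=|L_2|=|L_3|=t$. Take the three blocks with index sets
\[
  (L_0\cup L_1,\ L_0\cup L_2),\qquad (L_2,L_3),\qquad (L_3,L_1).
\]
The union $(I,J)$ of one or two blocks satisfies $|I\setminus J|=|J\setminus I|=t$, so it is an exchange. The union of all three is the exchange $(S,S)$.
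\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} i)]
Take $\alpha_3=\alpha(3,12)$. Theorem~\ref{thm:structure} gives a $3$-cube, or a spiked system of length $12$ and depth $1$ or $2$. In the second case Lemma~\ref{lem:three} applies.
\end{proof}

\subsection{Linear matroids}

\begin{lemma}\label{lem:linear}
In a linear matroid, a spiked system of depth $t\ge1$ and length $d\ge t(2^k+1)+k$ contains a $k$-cube at $B$ towards $A$.
\end{lemma}
\begin{proof}
Represent the matroid by $[\,\mathrm{Id}\mid K\,]$ with the identity on $B$, and index the rows $x_i$ and the columns $y_i$ of $K$ by $i$. Choose disjoint $t$-sets $I_0,J_0\subseteq[d]$ and let $W=[d]\setminus(I_0\cup J_0)$. The matrix $K[I_0,J_0]$ is nonsingular. Consider the Schur complement
\[
  D=K[W,W]-UV,\qquad U=K[W,J_0],\qquad V=K[I_0,J_0]^{-1}K[I_0,W].
\]
The entry $D_{ij}$ is non-zero if and only if $\rho(I_0+i,J_0+j)=t+1$. By~\eqref{eq:spiked}, this happens exactly for $i=j$. So $D$ is diagonal and nonsingular. Let $u_i$ be the $i$-th row of $U$ and $v_i$ the $i$-th column of $V$. By Sylvester's determinant identity, for $S\subseteq W$,
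\[
  \det K[S,S]=q(S)\prod_{i\in S}D_{ii},\qquad\text{where}\qquad
  q(S)=\det\Big(\mathrm{Id}_t+\sum_{i\in S}\frac{v_iu_i}{D_{ii}}\Big).
\]
The function $q$ is a polynomial of degree at most $t$, and $q(\emptyset)=1$. It suffices to find disjoint non-empty sets $S_1,\dots,S_k\subseteq W$ such that $q$ is non-zero on every union $S_Z=\bigcup_{i\in Z}S_i$.

Since $|W|\ge t(2^k-1)+k$, there are disjoint sets $T_1,\dots,T_k\subseteq W$ with $|T_j|=t2^{j-1}+1$. Suppose that $S_i\subseteq T_i$ has been chosen for all $i<j$. On the subsets $S$ of $T_j$, the function
\[
  S\mapsto\prod_{Z\subseteq[j-1]}q(S_Z\cup S)
\]
is a polynomial of degree at most $t2^{j-1}<|T_j|$. It is non-zero at $S=\emptyset$. By Lemma~\ref{lem:degree} it is also non-zero at some non-empty set, which we take as $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $f(k)=\alpha\big(k,k(2^k+1)\big)$. For $t<k$ we have $t(2^k+1)+k\le k(2^k+1)$. So Lemma~\ref{lem:linear} applies to any spiked system provided by Theorem~\ref{thm:structure}.
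\end{proof}

\section{Structure}

This section contains the proof of Theorem~\ref{thm:structure}. We construct a homogeneous limit object and then distinguish two cases, according to its rank off the diagonal.

\subsection{A homogeneous limit}

The first lemma provides a sequence all of whose subsequences have large rank.

\begin{lemma}\label{lem:extract}
Suppose that $|A\setminus B|\ge 2^{k\ell}k\ell$ and that there is no elementary $k$-cube at $B$ towards $A$. Then there are distinct rows $x_1,\dots,x_\ell$ and disjoint $k$-sets of columns $Z_1,\dots,Z_\ell$ such that
\begin{equation}\label{eq:robust}
  \rho\Big(x_S,\ \bigcup_{i\in S}Z_i\Big)=|S|\qquad\text{for all }S\subseteq[\ell].
\end{equation}
\end{lemma}
\begin{proof}
We construct sets of rows $B\setminus A=R_1\supseteq\dots\supseteq R_{\ell+1}$ with $|R_{i+1}|\ge2^{-k}|R_i|$. Along the way we choose $Z_i$ and a row $x_i\in R_i$ that is not spanned by $R_{i+1}$ on $Z_i$.

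Suppose that $R_i$ is given. Then $\rho(R_i,A\setminus B)=|R_i|\ge k\ell$, and the earlier sets $Z_j$ contain $(i-1)k$ columns. So there is a set $Z_i=\{z_1,\dots,z_k\}$ of unused columns with $\rho(R_i,Z_i)=k$. Let $h\ge0$ be maximal such that there are rows $u_1,\dots,u_h\in R_i$ for which the blocks $(\{u_j\},\{z_j\})$, $j\in[h]$, form a cube. By assumption, $h<k$.

For every $u\in R_i$ there is a set $J\subseteq[h]$ with
\[
  \rho(u_J+u,\ z_J+z_{h+1})=|J| .
\]
Indeed, for $u=u_j$ we can take $J=\{j\}$. For all other $u$ this follows from the maximality of $h$. Some $J$ serves at least $2^{-k}|R_i|$ rows, and we let $R_{i+1}$ be the set of these rows. They are all spanned by $u_J$ on $Z'=z_J+z_{h+1}$. Therefore
\[
  \rho(R_{i+1},Z')\le|J|<|Z'|=\rho(R_i,Z').
\]
Hence some $x_i\in R_i$ is not spanned by $R_{i+1}$ on $Z'$. By Lemma~\ref{lem:linking}~ii), it is not spanned by $R_{i+1}$ on any superset of $Z'$.

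All $x_j$ with $j>i$ lie in $R_{i+1}$. So for $i\in S$, the row $x_i$ is not spanned by the later rows of $x_S$ on $\bigcup_{j\in S}Z_j$. This proves~\eqref{eq:robust}.
\end{proof}

An \emph{instance} is a matroid together with an ordered pair of bases $A,B$.

\begin{lemma}\label{lem:limit}
Let $\mathcal F$ be a family of instances without elementary $k$-cubes in which $|A\setminus B|$ is unbounded. Then there is a function $\sigma(I,J)$ on pairs of finite subsets of $\Q$ with the following properties.
\begin{enumerate}[(H1)]
\item For every finite $F\subseteq\Q$, some instance in $\mathcal F$ has distinct rows $x_i$ and distinct columns $y_i$, $i\in F$, with $\sigma(I,J)=\rho(x_I,y_J)$ for all $I,J\subseteq F$.
\item $\sigma(\varphi(I),\varphi(J))=\sigma(I,J)$ for every strictly increasing map $\varphi\colon I\cup J\to\Q$.
\item $\sigma(S,S)\to\infty$ as $|S|\to\infty$.
\end{enumerate}
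\end{lemma}
\begin{proof}
Lemma~\ref{lem:extract} gives arbitrarily long sequences $(x_i,Z_i)$ in instances from $\mathcal F$. Write $Z_i=\{z_{i,1},\dots,z_{i,k}\}$. The \emph{type} of a tuple $i_1<\dots<i_m$ is the function
\[
  (P,P')\mapsto\rho\big(\{x_{i_a}:a\in P\},\ \{z_{i_a,c}:(a,c)\in P'\}\big),\qquad P\subseteq[m],\quad P'\subseteq[m]\times[k].
\]
For each $m$ there are finitely many types. Call a tuple \emph{homogeneous} if any two of its subtuples of equal length have the same type.

By Ramsey's theorem, a long enough sequence contains $2m$ indices all of whose $m$-tuples have the same type. The first $m$ of these indices form a homogeneous tuple, because two of its subtuples of length $j$ can be extended by the same $m-j$ later indices. So homogeneous tuples of every length occur. The type of a homogeneous tuple determines the types of its subtuples, and these are homogeneous too. By K\H{o}nig's lemma there are types $\tau_1,\tau_2,\dots$ of homogeneous tuples of lengths $1,2,\dots$ such that, for $j\le m$, each subtuple of length $j$ in a tuple of type $\tau_m$ has type $\tau_j$.

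For $c\in[k]$ and finite $I,J\subseteq\Q$, choose a finite non-empty $F\supseteq I\cup J$ and identify it with $[m]$ in increasing order. Put $\sigma_c(I,J)=\tau_m(I,J\times\{c\})$. This value does not depend on $F$. Each $\sigma_c$ satisfies (H1) and (H2). By~\eqref{eq:robust} and subadditivity,
\[
  \sum_{c\in[k]}\sigma_c(S,S)\ge|S| .
\]
Each summand is a non-decreasing function of $|S|$, so one of them satisfies (H3).
\end{proof}

By (H1), the inequalities and the pivoting rule of Lemma~\ref{lem:linking} hold for $\sigma$. We keep speaking of rows, columns and exchanges. We extend $\sigma$ to infinite sets by taking the supremum over finite subsets, and define the \emph{off-diagonal rank}
\[
  t=\sup\{\sigma(I,J): I\cap J=\emptyset\}.
\]

\subsection{Unbounded off-diagonal rank}

\begin{lemma}\label{lem:unbounded}
The off-diagonal rank $t$ is finite.
\end{lemma}
\begin{proof}
Suppose that $t=\infty$. We construct an elementary $k$-cube. By Lemma~\ref{lem:linking}~iv) there are $i\ne j$ with $\sigma(\{i\},\{j\})=1$. Reversing the order of $\Q$ preserves (H1)--(H3), so we may assume that $i<j$.

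Consider the alternating intervals $U_a=(2a-1,2a)\cap\Q$ and $V_a=(2a,2a+1)\cap\Q$ for $a\ge 1$. Write $U_S$ and $V_S$ for their unions over $a\in S$, and let
\[
  g(m)=\sigma(U_{[m]},V_{[m]})\in\{0,1,\dots,\infty\}.
\]
Then $g$ is non-decreasing and $g(1)\ge1$. Every pair of disjoint finite sets is order-isomorphic to a pair inside some $(U_{[m]},V_{[m]})$. Hence $\sup_m g(m)=\infty$.

By (H2) we have $\sigma(U_S,V_S)=g(|S|)$ for every finite non-empty $S$. We also have
\[
  \sigma(U_{[m]\setminus D},V_{[m]})=g(m-|D|)\qquad\text{for }D\subseteq\{2,\dots,m\},
\]
because column intervals with no row between them behave like a single interval. Apply submodularity in the rows to the pattern of length $m+1$, with $D=\{2\}$ and $D=\{3\}$. This gives
\[
  g(m+1)+g(m-1)\le 2g(m)\qquad\text{for }m\ge2 .
\]
If $g(m-1)=g(m)<\infty$ for some $m$, then $g$ is constant from there on, which is impossible. So $g$ increases strictly as long as it is finite, and
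\begin{equation}\label{eq:g}
  g(m)\ge m\qquad\text{for all }m\ge1 .
\end{equation}

Fix $s\ge1$. By~\eqref{eq:g} there are finite non-empty sets $U'_a\subseteq U_a$ and $V'_a\subseteq V_a$, $a\in[s]$, with
\begin{equation}\label{eq:hall}
  \sigma(U'_S,V'_S)\ge|S|\qquad\text{for all }S\subseteq[s].
\end{equation}
Put $U'=U'_{[s]}$ and $V'=V'_{[s]}$. We define two matroids on $U'\cup V'$. In the first, the set $T=(U'\setminus X)\cup Y$ with $X\subseteq U'$ and $Y\subseteq V'$ has rank
\[
  r_1(T)=|U'|-|X|+\sigma(X,Y).
\]
By (H1), this is a minor of a matroid from $\mathcal F$. The second is the partition matroid that allows $|U'_a|-1$ elements from each $U'_a$ and one element from each $V'_a$. Both have rank $|U'|$.

For $T$ as above, let $P=\{a:U'_a\subseteq X\}$ and $P'=\{a:V'_a\subseteq Y\}$. The complement of $T$ has rank $|X|-|P|+s-|P'|$ in the partition matroid. By~\eqref{eq:hall},
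\[
  \sigma(X,Y)\ge|P\cap P'|\ge|P|+|P'|-s .
\]
So the two ranks add up to at least $|U'|$. By the matroid intersection theorem there is a common basis. It corresponds to an exchange with exactly one row from each $U'_a$ and one column from each $V'_a$.

By (H2), the pair $(\{i_1,\dots,i_s\},\{j_1,\dots,j_s\})$ is therefore an exchange whenever $i_1<j_1<\dots<i_s<j_s$. This holds for every $s$. So for $i_1<j_1<\dots<i_k<j_k$, the blocks $(\{i_a\},\{j_a\})$ form an elementary $k$-cube. By (H1), such a cube occurs in $\mathcal F$, a contradiction.
\end{proof}

\subsection{Bounded off-diagonal rank}

\begin{lemma}\label{lem:bounded}
One has $\sigma(I,J)=t+|I\cap J|$ whenever $|I\setminus J|\ge t$ and $|J\setminus I|\ge t$. Moreover, $1\le t<k$.
\end{lemma}
\begin{proof}
We first show that every pair $(I_0,J_0)$ of disjoint $t$-sets is an exchange. By the definition of $t$ and Lemma~\ref{lem:linking}~i), some pair $(I^*,J^*)$ of disjoint $t$-sets is an exchange. Since $\Q$ is dense and has no endpoints, we can choose sets $I',J'$ such that $I_0,J_0,I',J'$ are pairwise disjoint and both $(I_0,J')$ and $(I',J_0)$ are order-isomorphic to $(I^*,J^*)$. Let $X=I_0\cup I'$ and $Y=J_0\cup J'$. Then $\sigma(X,Y)\le t$, and~\eqref{eq:super} gives
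\[
  \sigma(I_0,J_0)\ge\sigma(I_0,Y)+\sigma(X,J_0)-\sigma(X,Y)\ge t .
\]

Next, pivot on $(I_0,J_0)$. That is, consider
\[
  \sigma'(X,Y)=\sigma(I_0\cup X,J_0\cup Y)-t
\]
for finite $X,Y\subseteq\Q\setminus(I_0\cup J_0)$. For $i\ne j$ we have $\sigma'(\{i\},\{j\})=0$, by the definition of $t$. Suppose that $\sigma'(\{i\},\{i\})=0$ for some $i$. By (H2), the same holds for all indices in an interval around $i$. For every finite subset $S$ of this interval, Lemma~\ref{lem:linking}~iv) gives $\sigma'(S,S)=0$ and thus $\sigma(S,S)\le t$. This contradicts (H3). Hence $\sigma'(\{i\},\{i\})=1$ for all $i$, and Lemma~\ref{lem:linking}~iv) shows that $\sigma'(X,Y)=|X\cap Y|$. The formula for $\sigma(I,J)$ follows by choosing $I_0\subseteq I\setminus J$ and $J_0\subseteq J\setminus I$.

If $t=0$, then any $k$ blocks $(\{i\},\{i\})$ form an elementary cube. Suppose that $t\ge k$, and take an exchange of size $t$ in which all rows precede all columns. It contains an exchange of each size $s\le t$. By (H2), any $s\le t$ rows followed by $s$ columns form an exchange. So any $k$ rows followed by $k$ columns, paired arbitrarily, form an elementary cube. Both cases are excluded by (H1).
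\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix $k$ and $d$. Let $\mathcal F$ be the family of instances that have neither an elementary $k$-cube nor a spiked system of length $d$ and depth between $1$ and $k-1$. Suppose that $|A\setminus B|$ is unbounded in $\mathcal F$, and take $\sigma$ from Lemma~\ref{lem:limit}. By Lemmas~\ref{lem:unbounded} and~\ref{lem:bounded}, property (H1) with $F=[d]$ yields such a spiked system in a member of $\mathcal F$. This is a contradiction, so $\alpha(k,d)$ exists.

For computability, note that an instance with $|A\setminus B|\ge\alpha$ contains an exchange $(X,Y)$ of size exactly $\alpha$. Contracting $B\setminus X$ and restricting to $X\cup Y$ gives a matroid on $2\alpha$ elements with disjoint bases $X$ and $Y$, and the values of $\rho$ on these elements do not change. So whether a given $\alpha$ works can be decided by inspecting finitely many matroids. We let $\alpha(k,d)$ be the least value that works.
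\end{proof}

\section{Applications}

We record two further consequences of the structure theorem. The first shows that every matroid has large cubes if the starting basis may be moved slightly.

\begin{corollary}
Let $A$ and $B$ be bases of a matroid with $|A\setminus B|\ge\alpha(k,3k)$. Then there is a basis $B'$ with $A\cap B\subseteq B'\subseteq A\cup B$ and $|B'\setminus B|<k$ that has an elementary $k$-cube towards $A$.
\end{corollary}
\begin{proof}
If $B'=B$ does not work, there is a spiked system of length $3k$ and depth $t<k$. Choose disjoint $t$-sets $I_0,J_0$ and let $B'=(B\setminus x_{I_0})\cup y_{J_0}$. By~\eqref{eq:spiked}, any $k$ of the remaining pairs $(\{x_i\},\{y_i\})$ form a cube at $B'$.
\end{proof}

A \emph{spike} of rank $s\ge4$ is a matroid whose ground set is partitioned into $s$ pairs, called \emph{legs}, such that the union of any two legs is both a circuit and a cocircuit. A matroid can lack elementary cubes only if it has a large spike minor.

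\begin{corollary}
Let $s\ge 4$ and let $M$ have no minor that is a spike of rank $s$. If $|A\setminus B|\ge\alpha(k,s+2k)$, then there is an elementary $k$-cube at $B$ towards $A$.
\end{corollary}
\begin{proof}
Otherwise there is a spiked system of length $s+2k$ and depth $t$ with $1\le t<k$. An exchange on disjoint $t$-sets of indices contains an exchange of size $t-1$. Pivot on the latter. By~\eqref{eq:spiked}, any $s$ untouched indices form a spiked system of depth $1$ at the new basis. Contract the other elements of this basis and restrict to the $s$ legs $\{x_i,y_i\}$.

In this minor, \eqref{eq:spiked} shows that two legs have rank $3$ and that the other $s-2$ legs have rank $s-1$. It also shows that every set that contains one leg, misses one leg and has one element from each other leg is a basis. Hence the union of two legs is a circuit, and its complement is a hyperplane. So the minor is a spike of rank $s$, a contradiction.
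\end{proof}

For example, minors of paving matroids are paving, and a spike of rank $5$ is not. So the corollary applies to all paving matroids with $s=5$.

\section{Lower bounds for general matroids}\label{sec:lower}

Let $r\ge5$ and let $e_1,\dots,e_r$ be the unit vectors of $\mathrm{GF}(2)^r$, with indices modulo $r$. The \emph{binary spike} $N_r$ has the $2r$ elements
\[
  b_i=e_i+e_{i+1},\qquad a_i=b_i+e_1,\qquad i\in[r],
\]
and the legs $\{a_i,b_i\}$. A \emph{transversal} contains one element from each leg. It is \emph{even} or \emph{odd} according to the number of elements $a_i$ in it.

The vectors $b_i$ span the hyperplane of even weight, which does not contain $e_1$. Their only non-trivial dependency is $\sum_ib_i=0$. Therefore a set of $r$ elements is a basis of $N_r$ if and only if
\begin{enumerate}[a)]
\item it is an odd transversal, or
\item it contains exactly one whole leg.
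\end{enumerate}
An even transversal $T$ is dependent, and replacing any of its elements by any element outside $T$ gives a basis. So $T$ is a circuit-hyperplane. Declaring it to be a basis gives a matroid $N_r^T$, the \emph{relaxation} of $T$~\cite[Proposition~1.5.14]{oxley}.

\begin{proof}[Proof of Theorem~\ref{thm:general} ii)]
Choose an odd $r\ge\max\{\alpha,5\}$. Let $B=\{b_1,\dots,b_r\}$ and $A=\{a_1,\dots,a_r\}$. Both are bases of $N_r^B$, and $|A\setminus B|=r$. Suppose that there is a $4$-cube at $B$ towards $A$, with blocks $(b_{I_h},a_{J_h})$ for $h\in[4]$.

The set $(B\setminus b_I)\cup a_J$ contains the whole leg $j$ exactly if $j\in J\setminus I$. So for non-empty $I,J$ of equal size, it is a basis if and only if
\begin{equation}\label{eq:cases}
  \big(I=J\text{ and }|I|\text{ is odd}\big)\qquad\text{or}\qquad|I\setminus J|=|J\setminus I|=1 .
\end{equation}
Call a block \emph{closed} in the first case and \emph{open} in the second. The union of two closed blocks has $I=J$ of even size. So at most one block is closed.

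Represent an open block by an arc from the index in $I_h\setminus J_h$ to the index in $J_h\setminus I_h$. The sets $I_h$ are pairwise disjoint, and so are the sets $J_h$. Hence the arcs have distinct tails and distinct heads, and an index in $I_h\cap J_h$ belongs to no other block. In a union of open blocks, $J\setminus I$ thus consists of those heads that are not tails of blocks in the union. By~\eqref{eq:cases}, for any two arcs the head of one is the tail of the other.

The arcs form vertex-disjoint directed paths and cycles, without loops. As any two arcs are consecutive, they form a single path with at most two arcs or a single cycle with at most three. There are at least three open blocks. So exactly three blocks are open, they form a directed triangle, and the fourth block is closed.

The union of the three open blocks has $I=J$, and so it has odd size. The closed block has odd size as well. The union of all four blocks therefore has $I=J$ of positive even size, contrary to~\eqref{eq:cases}.
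\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg} iii)]
Let $\xi_e$ indicate whether the element $e$ is in the set. Consider the cubic polynomial
\[
  p=\Big(1+\sum_{i=1}^r\xi_{a_i}\Big)\Big(1+\sum_{i=1}^r\xi_{a_i}\xi_{b_i}\Big)
\]
over $\mathbb Z_2$. The first factor vanishes on bases of type a), and the second vanishes on bases of type b). On every even transversal, $p=1$. So $N_r$ has no basis with $p\neq0$, while each of the $2^{r-1}$ matroids $N_r^T$ has one.

The independence oracles of $N_r$ and $N_r^T$ differ only on the set $T$. Let an algorithm make at most $m$ queries, and choose the even transversal $T$ uniformly at random. Then its runs on $N_r$ and on $N_r^T$ with the same random bits differ with probability at most $m/2^{r-1}$. If it is correct with probability at least $2/3$ on every input, this probability must be at least $1/3$. Hence $m\ge2^{r-1}/3$, and $n=2r$.
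\end{proof}

\end{document}
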